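\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\title{The signless Laplacian spectral Tur\'an theorem for\\ color-critical graphs at every edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $\chi(F)=r+1\ge4$. Zheng, Li and Li proved that, for large $n$, the Tur\'an graph $T_{n,r}$ has the largest signless Laplacian spectral radius $q$ among $n$-vertex $F$-free graphs. We strengthen their theorem to a sharp bound in terms of both the order and the size. If an $F$-free graph $G$ has $n$ vertices and $m\ge C_Fn$ edges, then
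\[
q(G)\le\max\Big\{\tfrac n2+(r-2)a+\sqrt{\tfrac{n^2}4+(r-2)a(n-ra)},\ \sqrt{8\big(1-\tfrac1r\big)m}\Big\},
\]
where $ra=n-\sqrt{n^2-2rm/(r-1)}$. The first term comes from complete $r$-partite graphs with one large part, and the second from regular Tur\'an graphs with isolated vertices added. The second term takes over at high densities exactly when $r\ge5$. We characterize equality and prove a stability term that is linear in the edit distance. The theorem of Zheng, Li and Li follows from the top end of the range. For $F=K_{r+1}$ the displayed bound holds for all $n$ and $m$, while for general $F$ a linear lower bound on $m$ is necessary. As an application, we improve the Nikiforov--Rousseau bound on the sum of the squared degrees.
\end{abstract}

{\bf MSC classification}\,: 05C50, 05C35

{\bf Keywords}\,: Tur\'an theorem; Color-critical graphs; Signless Laplacian spectral radius; Symmetrization; Stability; Degree powers.

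\section{Introduction}

The \emph{order} and the \emph{size} of a graph $G$ are its numbers of vertices and edges, denoted by $|G|$ and $e(G)$. We write $N(v)$ and $d_v$ for the neighborhood and the degree of a vertex $v$, and $u\sim v$ if $u,v$ are adjacent. The relation $u\not\sim v$ includes the case $u=v$. The join of $G$ and $H$ is $G\vee H$. We write $K_r[t]$ for the complete $r$-partite graph with parts of size $t$, and $K_r^+[t]$ for this graph with one edge added inside a part.

\subsection{The classical extremal graph results}

A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. By Tur\'an's theorem, the balanced complete $r$-partite graph $T_{n,r}$ has the most edges among $K_{r+1}$-free graphs of order $n$. A graph $F$ is \emph{color-critical} if the removal of some edge lowers its chromatic number $\chi(F)$. If in addition $\chi(F)=r+1$, then $F\subseteq K_r^+[|F|]$.

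\begin{theorem}[Simonovits \cite{S1968}]\label{thm-Sim}
If $F$ is color-critical with $\chi(F)=r+1\ge3$ and $n$ is large, then every $F$-free graph of order $n$ has at most $e(T_{n,r})$ edges.
\end{theorem}

Extremal problems in which the order and the size are both prescribed often have two competing solutions. The model result is due to Ahlswede and Katona \cite{AK1978}: the sum $\sum_vd_v^2$ is maximized by a quasi-star or by a quasi-clique.

\subsection{The signless Laplacian spectral radius}

Let $q(G)$ be the largest eigenvalue of the signless Laplacian matrix of $G$, which is the sum of the degree matrix and the adjacency matrix. De Abreu and Nikiforov \cite{AN2013} proved that $q(G)\le2(1-\frac1r)n$ for $K_{r+1}$-free graphs of order $n$. The exact maximum is known for cliques and for color-critical graphs.

\begin{theorem}[He--Jin--Zhang \cite{HJZ2013}]\label{thm-HJZ}
If $r\ge3$ and $G\ne T_{n,r}$ is a $K_{r+1}$-free graph of order $n$, then $q(G)<q(T_{n,r})$.
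\end{theorem}

\begin{theorem}[Zheng--Li--Li \cite{ZLL}]\label{thm-ZLL}
Let $F$ be color-critical with $\chi(F)=r+1\ge4$, and let $n$ be large. If $G\ne T_{n,r}$ is an $F$-free graph of order $n$, then $q(G)<q(T_{n,r})$.
\end{theorem}

Theorem \ref{thm-ZLL} has been extended in several ways. Zheng, Li and Fan \cite{ZLF} allowed $F=K_r^+[t]$ with $t$ of order $\log n$. They also showed that an $F$-free graph with $q(G)\ge q(T_{n,r})-o(n)$ differs from $T_{n,r}$ in $o(n^2)$ edges. Chen, Jin, Zhang and Zhang \cite{CJZZ} treated all $F$ with Tur\'an number $e(T_{n,r})+O(1)$, and Chen, Jin, Zhang and Zheng \cite{CJZZ2} treated $t$-color-critical graphs. Lou, Liu and Wang \cite{LLW} counted the copies of $F$ above the threshold $q(T_{n,r})$.

\medskip
\noindent{\bf Motivation.}
All these results concern graphs whose $q$ is close to $q(T_{n,r})$ or larger. They do not say how large $q(G)$ can be for an $F$-free graph with, say, half as many edges as $T_{n,r}$. For the adjacency spectral radius, the dependence on the size $m$ is given by Nikiforov's bound $\sqrt{2(1-1/r)m}$ for $K_{r+1}$-free graphs \cite{N2002}. Stars show that $q$ has no bound of order $\sqrt m$, so the order and the size have to be used together. The standard bound of this kind is $q(G)\le n-2+\frac{2m}{n-1}$ (see \cite{Das,FY}), which takes no account of $F$. We determine the sharp bound for $F$-free graphs. To our knowledge, it is new even for $F=K_4$.

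\section{Main results}

Throughout the paper, $r\ge3$ is fixed, and
\[
\pi=1-\frac1r,\qquad \theta=\frac{2(r-2)}{r-1}.
\]
For real numbers $n>0$ and $0<m\le\pi n^2/2$, put
\begin{equation}\label{eq-ab}
\sigma=\sqrt{n^2-2m/\pi},\qquad a=\frac{n-\sigma}r,\qquad b=a+\sigma .
\end{equation}
We consider two constructions of order $n$ and size $m$.
\begin{itemize}
\item $U_r(n,m)$ is complete $r$-partite, with $r-1$ parts of size $a$ and one part of size $b$.
\item $R_r(n,m)$ consists of a complete $r$-partite graph with equal parts on $\sqrt{2m/\pi}$ vertices, together with isolated vertices.
\end{itemize}
When the sizes are not integers, these are weighted graphs in the sense of Section \ref{sec-3}. Their signless Laplacian spectral radii are
\[
f_U(n,m)=\frac n2+(r-2)a+\sqrt{\frac{n^2}4+(r-2)a\sigma},\qquad f_R(n,m)=\sqrt{8\pi m}.
\]
Let $f=\max\{f_U,f_R\}$, and let
\[
m^*=\frac{\pi n^2}2\quad(r=3,4),\qquad
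m^*=\Big(\frac{4r(r-2)}{5r^2-16r+16}\Big)^2\,\frac{\pi n^2}2\quad(r\ge5).
\]
By Lemma \ref{lem-f} below, $f=f_U$ for $m\le m^*$ and $f=f_R$ for $m\ge m^*$. We call a graph $G$ of order $n$ and size $m$ \emph{optimal} if either $G=U_r(n,m)$ and $m\le m^*$, or $G=R_r(n,m)$ and $m\ge m^*$.

Let $\dist(G)$ be the least number of edge additions and deletions that turn $G$ into a complete $r$-partite graph together with isolated vertices. Empty parts are allowed, so $\dist(G)\le e(G)$.

\begin{theorem}[Main result]\label{thm-main}
Let $F$ be a color-critical graph with $\chi(F)=r+1\ge4$. There are constants $C_F,c_F>0$ such that every $F$-free graph $G$ with $n$ vertices and $m\ge C_Fn$ edges satisfies
\[
q(G)\le f(n,m)-c_F\,\frac{\dist(G)}n .
\]
Moreover, $q(G)=f(n,m)$ if and only if $G$ is optimal.
\end{theorem}

The hypothesis forces $n>2C_F$, so $m\le\pi n^2/2$ by Theorem \ref{thm-Sim}, and $f(n,m)$ is defined. For cliques, the bound $f(n,m)$ needs no assumption on the order or the size.

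\begin{theorem}\label{thm-clique}
If $r\ge3$ and $G$ is a $K_{r+1}$-free graph with $n$ vertices and $m\ge1$ edges, then $q(G)\le f(n,m)$, with equality if and only if $G$ is optimal.
\end{theorem}

For example, take $r=5$, $n=61$ and $m=m^*=1440$. Both $K_{21,10,10,10,10}$ and $T_{60,5}\cup K_1$ attain the bound $96$. For every $m\ge(r-1)n$, rounding the part sizes down gives an $r$-partite graph with at most $n$ vertices, at most $m$ edges, and $q=f(n,m)-O_r(1)$.

\medskip
\noindent{\bf Remark.}
A linear lower bound on $m$ is needed in Theorem \ref{thm-main}. Let $F=K_r^+[t]$, and fix $s$ with $r\le s<(r-1)t$. The graph $K_s\vee\overline{K_{n-s}}$ is $F$-free, because $F$ has no vertex cover of size $s$. It has $q=n+2s-2-o(1)$, which exceeds $f(n,m)=n+\theta s+o(1)$.

\medskip
Lemma \ref{lem-f}(ii) gives a weaker but simpler form of the bound.

\begin{coro}\label{cor-linear}
Under the assumptions of Theorem \ref{thm-main},
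\[
q(G)+c_F\frac{\dist(G)}n\le n+\frac{2(r-2)}{r-1}\cdot\frac mn=2\pi n-\frac\theta n\Big(\frac{\pi n^2}2-m\Big).
\]
\end{coro}

\noindent{\bf Remark.}
Theorem \ref{thm-ZLL} follows from this corollary. Suppose that $G$ is $F$-free and $q(G)\ge q(T_{n,r})\ge4e(T_{n,r})/n=2\pi n-O(1/n)$. Since $q(G)\le n+\sqrt{2m}$, we have $m=\Omega(n^2)$. The corollary gives $m=\pi n^2/2-O(1)$ and $\dist(G)=O(1)$. Thus $G$ differs in $O(1)$ edges from a spanning complete $r$-partite graph with parts of size $n/r+O(1)$. An edge inside a part would create $F$. So $G$ is $r$-partite, and $G=T_{n,r}$ by Theorem \ref{thm-HJZ}.

\subsection{Application: Degree powers in graphs}

Nikiforov and Rousseau \cite{NR2004} proved that $\sum_vd_v^2\le2\pi mn$ for $K_{r+1}$-free graphs, and this was extended to color-critical graphs in \cite{ZLL}. As in \cite{ZLL}, we use the inequality $\sum_vd_v^2\le m\,q(G)$, which holds for every graph \cite{LL2009}. It gives the following improvement.

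\begin{coro}
Under the assumptions of Theorem \ref{thm-main} or Theorem \ref{thm-clique},
\[
\sum_{v\in V(G)}d_v^2\le m\,f(n,m)\le mn+\frac{2(r-2)}{r-1}\cdot\frac{m^2}n\le2\pi mn .
\]
For $m\ge m^*$, the first inequality is an equality when $G=R_r(n,m)$.
\end{coro}

\noindent{\bf Our approach.}
We first solve the problem for vertex-weighted $K_{r+1}$-free graphs. Zykov-type symmetrization has been used for the signless Laplacian before, for instance in \cite{CJZZ2}, but it changes the size. We use weight shifts that preserve several quantities at once, an idea found in the work of F\"uredi and Maleki \cite{FM}. Together with a second-order argument, these shifts reduce an extremal weighted graph to a clique and one further vertex. Two explicit comparisons then leave only $U_r$ and $R_r$. To pass to color-critical graphs, we repair a nearly extremal graph and show that every repair is profitable. This step is in the spirit of the stability method \cite{S1968} and of the perfect stability criterion of Liu, Pikhurko, Sharifzadeh and Staden \cite{LPSS}.

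\section{Some auxiliary lemmas}\label{sec-3}

A \emph{weighted graph} is a finite graph with vertex weights $w_v>0$. Vertices of weight zero are discarded. Its order is $\sum_vw_v$, its size is $\sum_{uv\in E}w_uw_v$, and $d_v=\sum_{u\sim v}w_u$. For a real vector $x$, put
\[
X=\sum_vw_vx_v,\qquad\|x\|^2=\sum_vw_vx_v^2,\qquad\cQ(x)=\sum_{uv\in E}w_uw_v(x_u+x_v)^2 ,
\]
and let $q(G)=\max_{x\ne0}\cQ(x)/\|x\|^2$. Unit weights give the usual notions. Every maximizer satisfies
\begin{equation}\label{eq-eig}
(q(G)-d_v)x_v=\sum_{u\sim v}w_ux_u ,
\end{equation}
and a nonnegative maximizer is called a \emph{Perron vector}. \emph{Twins} are vertices with the same neighborhood. If $G$ has an edge, then $q(G)>d_v$ for all $v$, so twins have equal entries by (\ref{eq-eig}). Hence merging twins, and adding their weights, preserves the order, the size and $q$.

The main result of this section contains Theorem \ref{thm-clique}.

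\begin{theorem}\label{thm-weighted}
Let $0<m\le\pi n^2/2$. Every $K_{r+1}$-free weighted graph $G$ of order $n$ and size $m$ satisfies $q(G)\le f(n,m)$. If equality holds, then merging twins turns $G$ into $U_r(n,m)$ or $R_r(n,m)$.
\end{theorem}

\begin{lem}\label{lem-compress}
Let $G$ be a $K_{r+1}$-free weighted graph. Consider $k$ functions of the form $\sum_vc_vw_v+\sum_{uv\in E}c_{uv}w_uw_v$, one of which is the order. There are nonnegative weights, supported on $O_{r,k}(1)$ vertices, that give all $k$ functions the same values as $w$ does.
\end{lem}

\begin{proof}
Suppose that the support contains an independent set of $k+1$ vertices. The functions are affine in these $k+1$ weights, so they are all constant along some line. The order is constant on this line, so we can move along it until a weight vanishes. Repeat while possible, and apply Ramsey's theorem.
\end{proof}

Let $G$ have order $n$, and let $y>0$. Summing over ordered pairs, define the positive definite form
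\[
P(x)=y\|x\|^2+\frac12\sum_{u\not\sim v}w_uw_v(x_u+x_v)^2=(n+y)\|x\|^2+X^2-\cQ(x),
\]
and put
\[
h_y(G)=\max_x\,(2X-P(x))=\max_{x\ne0}\frac{X^2}{P(x)} .
\]
The two expressions for $P$ give the following properties.
\begin{itemize}
\item[(H1)] The numbers $q(G)-(n+y)$ and $h_y(G)-1$ have the same sign.
\item[(H2)] $h_y(G\vee G')=h_y(G)+h_y(G')$, and a single vertex of weight $s$ has $h_y=s/(y+2s)$.
\end{itemize}

\begin{lem}\label{lem-multi}
Let $k\ge2$, and let $G$ be a complete multipartite weighted graph with at most $k$ parts, order $n$ and size $m>0$. Then $h_y(G)\le h_y(U_k(n,m))$ for all $y>0$, with equality only if the part sizes agree. For $k=r$ it follows that $q(G)\le f_U(n,m)$, with the same condition for equality.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_k\ge0$ be the part sizes of $G$, and let $b,a,\dots,a$ be those of $U_k(n,m)$. The two lists have the same sum and the same sum of squares. If $a=b$, they coincide, so assume that $a<b$. By the Cauchy--Schwarz inequality, $(s_i-\frac nk)^2\le\frac{k-1}k\sum_j(s_j-\frac nk)^2=(b-\frac nk)^2$. Thus $s_i\le b$ for all $i$.

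Let $p$ be the polynomial of degree at most two that agrees with $s/(y+2s)$ at $b$ and to first order at $a$. Then $(y+2s)p(s)-s=\gamma(s-a)^2(b-s)$ for a constant $\gamma$, and setting $s=-y/2$ shows that $\gamma>0$. Therefore
\[
h_y(G)\le\sum_ip(s_i)=p(b)+(k-1)p(a)=h_y(U_k(n,m)).
\]
Equality requires $s_i\in\{a,b\}$ for all $i$, and then the lists coincide. For the last assertion, apply (H1) with $y=f_U(n,m)-n>0$.
\end{proof}

We next interpolate between the two constructions. Fix an integer $\ell\ge1$ and a real number $b>0$, unrelated to (\ref{eq-ab}), and put
\[
B=(\ell+1)b,\qquad D=\ell b,\qquad E=BD .
\]
Let $N>B$, and define $\rho_0\in(0,1)$ by $2N=B(\rho_0+1/\rho_0)$. For $\rho_0\le\rho\le1$, let $H(\rho)$ consist of a clique and an isolated vertex. The clique has $\ell$ vertices of weight $\rho b$ and one vertex of weight $p=\frac b2\big(\frac{\ell+1}\rho-(\ell-1)\rho\big)$, so its order is $B_\rho=\frac B2(\rho+1/\rho)$. The isolated vertex has weight $N-B_\rho$. Every $H(\rho)$ has order $N$ and size $E/2$. At the two ends, $H(\rho_0)=U_{\ell+1}(N,E/2)$ and $H(1)=R_{\ell+1}(N,E/2)$.

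\begin{lem}\label{lem-family}
Let $y>0$, $\kappa=N+y$ and $T=\kappa-2D$, and write $h(\rho)=h_y(H(\rho))$.
\begin{itemize}
\item[(i)] If $\rho_0<\rho_1<1$ and $h(\rho_1)\le1$, then $\rho_1$ is not a local maximum of $h$.
\item[(ii)] The difference $h(\rho_0)-h(1)$ has the sign of $(\ell+1)\kappa-(\ell-1)(2\kappa\rho_0+T\rho_0^2)$.
\end{itemize}
\end{lem}

\begin{proof}
We may restrict to vectors that are constant on the $\ell$ equal vertices. The signless Laplacian of the clique then acts as
\[
Q_0=\begin{pmatrix}p+2(\ell-1)\rho b&p\\ \ell\rho b&\ell\rho b\end{pmatrix},\qquad
\operatorname{tr}Q_0=\frac B{2\rho}+\frac{(5\ell-3)b\rho}2,\qquad\det Q_0=2\ell(\ell-1)b^2\rho^2 .
\]
Put
\[
\cD(\rho)=\kappa^2-\kappa\operatorname{tr}Q_0+\det Q_0,\qquad
\cN(\rho)=2E\kappa-B_\rho\det Q_0=E\big(2\kappa-(\ell-1)b(\rho+\rho^3)\big).
\]
Let $Q=Q_0\oplus(0)$, $w=(\ell\rho b,\,p,\,N-B_\rho)^{\mathrm T}$ and $M=\kappa I-Q+\mathbf 1w^{\mathrm T}$. The maximizer of $2X-P(x)$ solves $Mx=\mathbf1$, so $h=w^{\mathrm T}M^{-1}\mathbf1$. Also $\det M>0$, because $P$ is positive definite. (At $\rho=\rho_0$ the third coordinate only contributes a factor $\kappa$.) Using the matrix determinant lemma, the identity $\operatorname{adj}(\kappa I-Q_0)=(\kappa-\operatorname{tr}Q_0)I+Q_0$, and $w^{\mathrm T}Q\mathbf1=2E$, we get
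\begin{equation}\label{eq-h}
\det M=(\kappa+N)\cD+\cN,\qquad 1-h=\frac{\kappa\cD}{(\kappa+N)\cD+\cN}.
\end{equation}
Hence $h(\rho)-h(\rho_1)$ has the sign of
\[
\Psi(\rho)=\cD(\rho_1)\cN(\rho)-\cN(\rho_1)\cD(\rho).
\]
Direct substitution gives
\begin{equation}\label{eq-at1}
(\cD,\cN)(1)=(\kappa-(\ell-1)b)\,(T,2E),\qquad(\cD',\cN')(1)=-2(\ell-1)b\,(T,2E).
\end{equation}

(i) Constant vectors show that $h>N/(\kappa+N)$, so $\cN(\rho_1)>0$ by (\ref{eq-h}). The assumption $h(\rho_1)\le1$ gives $\cD(\rho_1)\ge0$. Since $\cD'''>0$ and $\cN'''\le0$, we have $\Psi'''<0$. At a local maximum, $\Psi(\rho_1)=\Psi'(\rho_1)=0$ and $\Psi''(\rho_1)\le0$. It follows that $\Psi(1)<0$ and $\Psi'(1)<0$. But (\ref{eq-at1}) shows that $\Psi(1)\Psi'(1)\le0$, a contradiction.

(ii) Take $\rho_1=1$. By (\ref{eq-at1}), $\Psi$ is a positive multiple of $T\cN-2E\cD$. Expanding both sides verifies that
\begin{equation}\label{eq-factor}
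T\cN-2E\cD=\frac{Eb(1-\rho)^2}\rho\Big((\ell+1)\kappa-(\ell-1)(2\kappa\rho+T\rho^2)\Big),
\end{equation}
and the assertion follows.
\end{proof}

\begin{lem}\label{lem-f}
Let $a,b,\sigma$ be as in (\ref{eq-ab}). Put $B=\sqrt{2m/\pi}$, and define $\rho\in(0,1]$ by $2n=B(\rho+1/\rho)$.
\begin{itemize}
\item[(i)] If $\rho<1$, then $f_U-f_R$ has the sign of $r-2(r-2)\rho$, which is the sign of $m^*-m$. If $\rho=1$, then $U_r(n,m)=R_r(n,m)$.
\item[(ii)] $f(n,m)\le n+\theta m/n$.
\item[(iii)] Let $y=f_U-n$. The Perron vector of $U_r(n,m)$ with $X=1$ has entries $\alpha=1/(y+2a)$ and $\beta=1/(y+2b)$. The function $f_U$ is continuously differentiable in $m$, up to and including $m=\pi n^2/2$, and
\[
\|x\|^2\,\frac{\partial f_U}{\partial m}=2y\alpha\beta(\alpha+\beta).
\]
If $2(r-2)\rho\le r$, then this is at most $\alpha(\alpha+\beta)$, with equality only if $r=4$.
\end{itemize}
\end{lem}

\begin{proof}
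Note that $a=\rho B/r$, $\sigma=\frac B2(1/\rho-\rho)$ and $2b=a(r/\rho^2-(r-2))$.

(i) Use the preceding proof with $\ell=r-1$ and $N=n$. Then $f_U$ is the larger eigenvalue of $Q_0$, and the smaller one is at most $(r-1)a<2D=f_R$. Put $\kappa=2D$ in the polynomial identity (\ref{eq-factor}). It shows that $-\det(f_RI-Q_0)$ has the sign of $r-2(r-2)\rho$. The formula for $m^*$ follows from $B/n=2\rho/(1+\rho^2)$.

(ii) Since $\sqrt{n^2/4+s}\le n/2+s/n$ for $s\ge0$, we have
\begin{equation}\label{eq-y}
f_U-n\le(r-2)a\,\frac{n+\sigma}n=\frac{\theta m}n .
\end{equation}
Also $n+\theta m/n-f_R=(n-B)(rn-(r-2)B)/(rn)\ge0$.

(iii) The entries come from (\ref{eq-eig}). Differentiate the equation $(r-1)a\alpha+b\beta=1$ along $db=-(r-1)\,da$. This gives $\|x\|^2dy=(r-1)y(\alpha^2-\beta^2)\,da$, while $dm=(r-1)(b-a)\,da$. As $\alpha-\beta=2(b-a)\alpha\beta$, the formula follows, and it extends continuously to $a=b$. If $2(r-2)\rho\le r$, then (\ref{eq-y}) gives
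\[
y\le\frac{2(r-2)a}{1+\rho^2}\le\frac{(r-2)a}\rho\le(r-2)a\Big(\frac2\rho-1\Big)\le2b .
\]
Thus $2y\beta\le1$, and equality requires $\rho=1$ and $r=4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-weighted}}

Let $q$ be the supremum of $q(G)$ over all $K_{r+1}$-free weighted graphs of order $n$ and size $m$. Then $q\ge f(n,m)>n$.

We first check that the supremum is attained. Apply Lemma \ref{lem-compress} to the order, the size, $\cQ(x)$ and $\|x\|^2$, where $x$ is a Perron vector. This shows that finitely many underlying graphs suffice. For each of them, $q(G)$ is the largest eigenvalue of the symmetric matrix with diagonal entries $d_v$ and with entries $\sqrt{w_uw_v}$ on the edges. This eigenvalue is continuous on the compact set of admissible nonnegative weights. A vertex of weight zero contributes only an eigenvalue $d_v\le n<q$. So the supremum is attained.

Let $G$ be any twin-free weighted graph attaining $q$. We must show that $G$ is $U_r(n,m)$ or $R_r(n,m)$. If $G$ is complete, this follows from Lemma \ref{lem-multi}. We therefore assume that $G$ is not complete.

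Choose a Perron vector $x$ that is positive on one component and zero elsewhere, and put $\Phi=\cQ(x)-q\|x\|^2$. We will modify $G$ while keeping the entries of $x$. The definition of $q$ gives the following principle.
\begin{itemize}
\item[$(*)$] If the modified graph is $K_{r+1}$-free of order $n$ and size $m$, then $\Phi\le0$. If $\Phi=0$, then $x$ satisfies (\ref{eq-eig}) in the modified graph, with the same $q$.
\end{itemize}
To \emph{split off a copy} of $v$ means to move a small weight $\eta$ from $v$ to a new twin with entry $x_v$.

\begin{claim}\label{cl-1}
Distinct vertices $u,v$ satisfy $x_u+x_v>0$, and they have different degrees if they are nonadjacent. There is no independent set of three vertices.
\end{claim}

\begin{proof}
Suppose that $x$ vanishes on an edge $uv$, and take $p$ with $x_p>0$. Split off copies $u',v',p'$, and replace the edge $u'v'$ by $u'p'$. The new edge lies in no triangle and $\Phi$ becomes positive, contrary to $(*)$. So $x$ vanishes only on isolated vertices, and there is at most one of these. This proves the first assertion.

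If either of the other assertions fails, then there is a vector $\delta\ne0$ with $\sum\delta_v=\sum\delta_vd_v=0$ whose support $I$ is an independent set of two or three vertices. We may assume that exactly one coordinate $\delta_{v_0}$ is negative. The weights $w+s\delta$ preserve the order and the size, and $\Phi$ is linear in $s$. By $(*)$, equation (\ref{eq-eig}) holds for all small $s$. Hence $\sum_{v\in I\cap N(p)}\delta_v(x_v+x_p)=0$ for every vertex $p$. This forces $N(v)\subseteq N(v_0)$ for all $v\in I$. Now $\sum_{v\ne v_0}\delta_v(d_v-d_{v_0})=0$ shows that the vertices of $I$ are twins, a contradiction.
\end{proof}

The degrees are not all equal, so the gradients of the order and the size with respect to $w$ are independent. By $(*)$ and the Lagrange multiplier rule, there is a real number $\lambda$ with the following property. If
\begin{equation}\label{eq-k}
k(u,v)=(x_u+x_v)^2-\lambda ,
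\end{equation}
then the quantity
\begin{equation}\label{eq-val}
\val(v)=\sum_{u\sim v}w_uk(u,v)-qx_v^2=\sum_{u\sim v}w_u(x_u^2-\lambda)+(q-d_v)x_v^2
\end{equation}
is the same for all vertices $v$. The second expression uses (\ref{eq-eig}). Note that $\val(v)$ is the derivative with respect to $w_v$ of $L=\Phi-\lambda\cdot(\text{size})$.

\begin{claim}\label{cl-2}
If $uv$ is an edge, then $k(u,v)>0$. If $u,v$ are distinct and nonadjacent and $G+uv$ is $K_{r+1}$-free, then $k(u,v)<0$.
\end{claim}

\begin{proof}
Split off copies $u',v'$, and delete or add the edge $u'v'$, respectively. This changes $L$ by $-\eta^2k(u,v)$ or $\eta^2k(u,v)$, respectively. The original vertices keep their degrees and values. Restore the size by shifting weight between two nonadjacent original vertices. This is possible by Claim \ref{cl-1}, and it does not change $L$. If the claim fails, then now $\Phi\ge0$, so (\ref{eq-eig}) holds by $(*)$. But the equations at $u$ and $u'$ differ by $\eta(x_u+x_v)\ne0$.
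\end{proof}

\begin{claim}\label{cl-3}
No vertex $v$ has non-neighbors $u,u'$ with $d_u>d_v>d_{u'}$. Consequently, $G$ is $r$-colorable.
\end{claim}

\begin{proof}
Such vertices $u,u'$ would be adjacent by Claim \ref{cl-1}. Move weights $s$ and $s'$ from $v$ to $u$ and $u'$. The size changes by $s(d_u-d_v)-s'(d_v-d_{u'})+ss'$, which is zero for suitable small $s,s'>0$. Then $L$, and hence $\Phi$, increases by $ss'k(u,u')>0$. This contradicts $(*)$.

Thus the vertices that have a non-neighbor of larger degree form a clique, and so do the remaining vertices. The complement of $G$ is therefore bipartite. By K\"onig's theorem, $\chi(G)$ equals the clique number of $G$, which is at most $r$.
\end{proof}

\begin{claim}\label{cl-4}
If $z$ is a vertex with the smallest entry of $x$, then $G-z$ is complete.
\end{claim}

\begin{proof}
Fix a proper $r$-coloring. By Claim \ref{cl-2}, two vertices $u,v$ of different colors are adjacent if and only if $k(u,v)>0$. Suppose that $u,v\ne z$ have different colors and are nonadjacent. Then $k(z,u)$ and $k(z,v)$ are at most $k(u,v)<0$, so $\{u,v,z\}$ is independent. This is impossible. Hence $G-z$ is complete multipartite, and its parts are the color classes.

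Now suppose that distinct vertices $u,v\ne z$ have the same color. They are not twins, so we may assume that $z\sim u$ and $z\not\sim v$. Then $d_u>d_v$, and Claims \ref{cl-1} and \ref{cl-3} give $d_z>d_v$. A second vertex $z'$ with the color of $z$ would be adjacent to $v$ and to all of $N(z)$. Then $d_{z'}>d_z>d_v$, contrary to Claim \ref{cl-3}. So $z$ is alone in its color class, and the entries on $N(z)$ exceed all other entries of $G-z$. Since $d_z>d_v$, it follows that $\sum_{p\sim z}w_px_p>\sum_{p\sim v}w_px_p$. Then (\ref{eq-eig}) gives $x_z>x_v$, a contradiction.
\end{proof}

Let $z$ have weight $c$, and let it have $j\ge0$ neighbors and $\ell+1$ non-neighbors in $G-z$. Then $j+\ell+1\le r$. Also $\ell\ge1$, because $G$ is twin-free and not complete. Write $G=K_j\vee H$, where $H$ is induced by $z$ and its non-neighbors, and put $y=q-n$. By (H1) and (H2), we have $h_y(H)\le h_y(G)=1$, and $H$ maximizes $h_y$ among the $K_{\ell+2}$-free weighted graphs of its order and size.

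\begin{claim}\label{cl-5}
The vertices of $H-z$ have equal weights.
\end{claim}

\begin{proof}
Let $B'$ be the order of $H-z$. Maximizing first over the entries on $H-z$, we get
\[
h_y(H)=\max_t\big\{2ct-(y+2c+B')ct^2+(1-ct)^2h_{y+c}(H-z)\big\}.
\]
The vector $x/X$ attains $h_y(G)$, so this maximum is attained at $t=x_z/X$, where $ct<1$. Hence $H-z$ maximizes $h_{y+c}$ among the weighted $(\ell+1)$-cliques of its order and size. By Lemma \ref{lem-multi}, $H=H(\rho_1)$ for some $\rho_0<\rho_1\le1$. Lemma \ref{lem-family}(i) gives $\rho_1=1$.
\end{proof}

If $j=0$, then $G=R_{\ell+1}(n,m)$, and $q\ge f_R$ forces $\ell+1=r$, as desired. It remains to exclude $j\ge1$. In this case $G$ is connected and $x$ is positive. From here to the end of the section, the letters $a,b$ no longer refer to (\ref{eq-ab}).

\medskip
\noindent{\bf The stationarity equations.}
Let $A=d_z$, and rescale the weights so that $q-A=1$. In the notation of Lemma \ref{lem-family}, this means that $\kappa=1$. Let $b$ be the common weight on $H-z$, and put $B=(\ell+1)b$, $D=\ell b$ and $\omega=1-D$. Normalize $x$ to be $1$ on $H-z$, and let $t=x_z$. Equation (\ref{eq-eig}) at $z$ and on $H-z$ gives
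\[
t=\sum_{v\sim z}w_vx_v=1-2D .
\]
In particular, $0<D<\frac12$. We also have $y=\omega-b-c$ and $X=\omega+b+ct$. Equating the values (\ref{eq-val}) at $z$ and on $H-z$ gives $D(1-\lambda)+\omega=t^2$. As $1-t^2=4D\omega$, this says that $\lambda=4\omega$.

Consider a neighbor of $z$, with weight $a$ and entry $\alpha$. Its eigenvalue equation, and the comparison of its value with the value on $H-z$, give
\begin{equation}\label{eq-two}
(y+2a)\alpha=X,\qquad y\alpha^2+4\omega a=y+4\omega(b+c+cD).
\end{equation}
Joining $z$ to one vertex of $H-z$ creates no $K_{r+1}$. So Claim \ref{cl-2} gives $(\alpha+t)^2>\lambda>(1+t)^2$, and hence $\alpha>1$. After eliminating $a$, the left side of the second equation becomes $y\alpha^2+2\omega(X/\alpha-y)$. This function is convex in $\alpha$, and its value $y+4\omega(b+\omega c)$ at $\alpha=1$ is less than the right side. So there is only one solution with $\alpha>1$. Thus all neighbors of $z$ have the same $a$ and $\alpha$, and we have $A=ja$ and $\alpha A=t$.

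Put $\varepsilon=\alpha-1>0$. Substituting for $y$ and $X$ turns (\ref{eq-two}) into
\begin{align}
\varepsilon(\omega+b)&=c(\varepsilon+2\omega)+2\alpha(b-a),\label{eq-I}\\
\varepsilon(\alpha+1)(\omega-b-c)&=4\omega(b-a+c+cD).\label{eq-II}
\end{align}
Subtracting (\ref{eq-II}) from $\alpha+1$ times (\ref{eq-I}) and simplifying, we get
\begin{equation}\label{eq-III}
\omega c(2D-\varepsilon)=(b-a)(\varepsilon+2D)-a\varepsilon(\alpha+1).
\end{equation}
Equations (\ref{eq-I}) and (\ref{eq-III}) together give
\begin{equation}\label{eq-IV}
\begin{split}
\varepsilon\big(c+2b-D(\omega+b)\big)&=\omega c(\varepsilon-2D)+2\varepsilon b-2D\alpha(b-a)\\
&=\varepsilon\big((\alpha+2)a+b\big)-2(\alpha+1)D(b-a).
\end{split}
\end{equation}
The sign of this quantity tells us which competitor beats $G$.

\medskip
\noindent{\bf Case 1: $c+2b\ge D(\omega+b)$.}
With $\rho_0$ as in Lemma \ref{lem-family} for $N=B+c$, we have
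\[
\rho_0+\frac1{\rho_0}-1=\frac{B+2c}B\ge\frac{B+2D(\omega+b)-4b}B=\frac{(D-b)(3-2D)}B=\frac{(\ell-1)(2+t)}{\ell+1}.
\]
Hence
\[
(\ell-1)(2\rho_0+t\rho_0^2)\le(\ell-1)(2+t)\rho_0\le(\ell+1)(1-\rho_0+\rho_0^2)<\ell+1 .
\]
Lemma \ref{lem-family}(ii), with $\kappa=1$ and $T=t$, now gives $h_y(H(\rho_0))>h_y(H)$. This is a contradiction.

\medskip
\noindent{\bf Case 2: $c+2b<D(\omega+b)$.}
By (\ref{eq-IV}),
\[
2(\alpha+1)D(b-a)>\varepsilon\big((\alpha+2)a+b\big).
\]
Since $2D<1$, this implies $b-a>\varepsilon a$, that is, $b>\alpha a$. Using this on the right side, we obtain
\begin{equation}\label{eq-V}
D(b-a)>\varepsilon a .
\end{equation}
From $q=1+A$ and $1=2D+\alpha A$, we get
\[
\frac q2=A+D+\frac{\varepsilon A}2=\ell b+j\,\frac{(\alpha+1)a}2 .
\]
The Cauchy--Schwarz inequality and $j+\ell\le r-1$ give $\frac{q^2}{4(r-1)}\le bD+\frac14Aa(\alpha+1)^2$. Moreover, $2m=(A+D)^2+A(2b+2c-a)+bD$ and $A+D=\omega-\varepsilon A$. Therefore
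\begin{align*}
\frac1A\Big(2m-\frac{q^2}4-\frac{q^2}{4(r-1)}\Big)
&\ge2b+2c-a-\varepsilon\omega+\frac{3\varepsilon^2A}4-\frac{a(\alpha+1)^2}4\\
&=c(2D-\varepsilon)-\varepsilon(b-a)+\frac{\varepsilon^2(3A-a)}4&&\text{by (\ref{eq-I})}\\
&=\frac{\alpha+1}\omega\big(D(b-a)-\varepsilon a\big)+\frac{\varepsilon^2(3A-a)}4&&\text{by (\ref{eq-III})}.
\end{align*}
This is positive by (\ref{eq-V}) and $A\ge a$. Hence $q^2<8\pi m$, contrary to $q\ge f_R$. The proof of Theorem \ref{thm-weighted} is complete. \qed

\section{Proofs of Theorems \ref{thm-clique} and \ref{thm-main}}

Theorem \ref{thm-clique} is the case of unit weights in Theorem \ref{thm-weighted}, combined with Lemma \ref{lem-f}(i). For Theorem \ref{thm-main} we need three standard results.

\begin{lem}\label{lem-known}
Fix $k\ge2$.
\begin{itemize}
\item[(i)] {\rm(Erd\H{o}s--Frankl--R\"odl \cite{EFR})} If $H$ is fixed and $\chi(H)=k+1$, then every $H$-free graph of order $N$ can be made $K_{k+1}$-free by deleting $o(N^2)$ edges.
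\item[(ii)] {\rm(Erd\H{o}s--Simonovits, see \cite{S1968})} A $K_{k+1}$-free graph of order $N$ with $e(T_{N,k})-o(N^2)$ edges differs from $T_{N,k}$ in $o(N^2)$ edges.
\item[(iii)] {\rm(Motzkin--Straus \cite{MS})} In a $K_{k+1}$-free graph, every nonnegative vector $x$ satisfies $\sum_{u\not\sim v}x_ux_v\ge\frac1k(\sum_vx_v)^2$, where the sum on the left is over ordered pairs.
\end{itemize}
\end{lem}

We also use a simple consequence of random sampling. If $k$ disjoint vertex sets of size $\Omega(N)$ miss only $o(N^2)$ of the edges between them, then they contain $K_k[t]$ for every fixed $t$, with one part in each set.

The equality statement in Theorem \ref{thm-main} follows from its inequality and Theorem \ref{thm-clique}. Suppose that the inequality fails for every choice of constants. Then there is a sequence of $F$-free graphs $G$ with $m/n\to\infty$ and
\begin{equation}\label{eq-contra}
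q:=q(G)>f(n,m)-o(1)\,\frac{\dist(G)}n\ge f(n,m)-o(m/n).
\end{equation}
Theorem \ref{thm-clique} shows that $\dist(G)>0$. We pass to subsequences freely, and we assume that $m/n^2\to\mu\in[0,\pi/2]$.

\subsection{The repair step}

Let $x$ be a Perron vector of $G$. Given a choice of $f_*\in\{f_U,f_R\}$, with $f_*=f_U$ if $\mu=0$, put
\[
\zeta=\frac{\partial f_*}{\partial m}(1,\mu)>0,\qquad\lambda=\frac{\zeta\|x\|^2}n .
\]
The function $f_U(1,m)=1+\theta m+O(m^2)$ is smooth at $m=0$, so $\zeta=\theta$ when $\mu=0$. Define $k(u,v)$ and $\val(v)$ by (\ref{eq-k}) and (\ref{eq-val}), with unit weights.

\begin{lem}\label{lem-repair}
There is no constant $\gamma>0$ for which every graph in the sequence has a vertex partition $V_0\cup V_1\cup\dots\cup V_r\cup Z$ and a number $\xi\ge0$ with the following properties.
\begin{itemize}
\item[(a)] If $u\in V_i$ and $v\in V_j$ with $1\le i<j\le r$, then $k(u,v)\ge\gamma\lambda$. Every edge $uv$ of $G-Z$ that is not of this kind has $k(u,v)\le-\gamma\lambda$.
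\item[(b)] Every $v\in Z$ has $\val(v)\le\nu-\gamma\lambda n$, where $\nu=\sum_{u\in V_1\cup\dots\cup V_{r-1}}((x_u+\xi)^2-\lambda)-q\xi^2$.
\item[(c)] $|Z|(\max_vx_v^2+\xi^2+\lambda)=o(\|x\|^2)$.
\item[(d)] Let $G'$ be the complete $r$-partite graph with parts $V_1,\dots,V_{r-1},V_r\cup Z$, with $V_0$ added as isolated vertices. Then $m':=e(G')=(1+o(1))m$ and $q(G')\le f_*(n,m')$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose otherwise. Let $G$ and $G'$ differ in $\Delta$ edges. Then $\Delta\ge\dist(G)>0$ and $\Delta\ge|m'-m|$. Let $x'$ equal $\xi$ on $Z$ and $x$ elsewhere. We compare the values $L$ and $L'$ of the expression $\cQ(x)-q\|x\|^2-\lambda\cdot(\text{size})$ at $(G,x)$ and at $(G',x')$.

Each changed edge outside $Z$ gains at least $\gamma\lambda$, by (a). The terms involving $Z$ sum to $|Z|\nu$ in $L'$, and to $\sum_{v\in Z}\val(v)-\sum_{uv\in E(G[Z])}k(u,v)$ in $L$. By (c), the last sum is $o(\lambda n|Z|)$. At most $n|Z|$ changed edges meet $Z$, so (b) gives $L'-L\ge\gamma\lambda\Delta/2$.

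On the other hand, $L=-\lambda m$ and $L'\le(q(G')-q)\|x'\|^2-\lambda m'$. By (c), $\|x'\|^2=(1+o(1))\lambda n/\zeta$. Hence
\[
q(G')-q\ge\frac\zeta n\Big(m'-m+\frac{\gamma\Delta}2-o(\Delta)\Big).
\]
By (d) and the mean value theorem, $q(G')\le f(n,m)+\frac\zeta n(m'-m+o(\Delta))$. So $q\le f(n,m)-(\zeta\gamma/2-o(1))\Delta/n$, contrary to (\ref{eq-contra}).
\end{proof}

To finish the proof, we construct such a partition for all large graphs in the sequence. Below, $\eta>0$ is a sufficiently small constant.

\subsection{The dense case}

Assume that $\mu>0$, and put $q_0=f(1,\mu)>1$. Normalize $\sum_vx_v=n$. Then $x_v\le n/(q-n)=O(1)$ by (\ref{eq-eig}) and (\ref{eq-contra}).

\medskip
\noindent{\bf Approximate structure.}
By Lemma \ref{lem-known}(i), we can delete $o(n^2)$ edges of $G$ to get a $K_{r+1}$-free graph $G^\circ$. Give each vertex weight $1/n$. The Perron vectors of $U_r(1,\mu)$ and $R_r(1,\mu)$ with $X=1$ take at most four values in total. Label each vertex $v$ by the one of these values that is nearest to $x_v$, and call it $\hat x_v$. Apply Lemma \ref{lem-compress} to $G^\circ$, preserving the following quantities:
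\begin{itemize}
\item the order, $X$, $\|x\|^2$, $\cQ(x)$ and $\sum_vw_v|x_v-\hat x_v|$;
\item the weight of each label class, and the weight of the edges inside each class and between each two classes.
\end{itemize}
The resulting graphs have boundedly many vertices. Along a subsequence, the labeled graph is fixed, and the weights and entries converge. The limit has order $1$, size $\mu$, and Rayleigh quotient $\lim q/n\ge q_0$. By Theorem \ref{thm-weighted}, merging twins turns it into a graph $G_0\in\{U_r(1,\mu),R_r(1,\mu)\}$ with $q(G_0)=q_0$, and the limit vector is the Perron vector. Consequently, $q/n\to q_0$ and $\sum_v|x_v-\hat x_v|=o(n)$. Also, the label classes of $G^\circ$ have asymptotically the same proportions and edge densities as those of $G_0$.

If $G_0=R_r(1,\mu)$, apply Lemma \ref{lem-known}(ii) to the class that corresponds to its clique. Otherwise, some vertex in the class of the large part is adjacent in $G^\circ$ to all but $o(n)$ vertices of the class of the small parts. These neighbors span a $K_r$-free graph, and we apply Lemma \ref{lem-known}(ii) to it with $k=r-1$.

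In both cases we get a partition $W_0\cup\dots\cup W_r$ such that $G$ differs in $o(n^2)$ edges from the complete $r$-partite graph on $W_1,\dots,W_r$ with $W_0$ isolated. Moreover, $|W_i|=(w_i+o(1))n$ and $\sum_{v\in W_i}|x_v-\xi_i|=o(n)$. Here the weights and entries of $G_0$ are written as
\[
(w_0,\dots,w_r)=(c,a,\dots,a,b),\qquad(\xi_0,\dots,\xi_r)=(0,\alpha,\dots,\alpha,\beta),\qquad\alpha\ge\beta>0,
\]
where $c=0$ for $U_r(1,\mu)$ and $a=b$ for $R_r(1,\mu)$.

\medskip
\noindent{\bf The value of a vertex.}
Choose $f_*=f_R$ if $r\ge5$ and $G_0=R_r(1,\mu)$. In all other cases choose $f_*=f_U$; then $G_0=U_r(1,\mu)$ and $2(r-2)\rho\le r$, by Lemma \ref{lem-f}(i). Let
\[
\lambda_0=\lim\lambda=\zeta\sum_iw_i\xi_i^2,\qquad\nu_0=(r-1)a\big(\alpha(\alpha+\beta)-\lambda_0\big).
\]
If $f_*=f_R$, then $\zeta=2/(ra)$, so $\lambda_0=2\alpha^2$ and $\nu_0=0$. If $f_*=f_U$, then Lemma \ref{lem-f}(iii) gives $\nu_0\ge0$, with equality only if $r=4$.

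Let $\Omega$ be the set of all $z\in\prod_{i=0}^r[0,w_i]$ with $\min_{1\le i\le r}z_i=0$, and define
\[
Y(z)=\sum_{i=0}^rz_i(\xi_i^2-\lambda_0)+\frac{(\sum_iz_i\xi_i)^2}{q_0-\sum_iz_i}.
\]
For $1\le i\le r$, let $z^{(i)}$ be the point with $z_0=z_i=0$ and $z_j=w_j$ for all other $j$.

\begin{claim}\label{cl-6}
We have $Y\le\nu_0$ on $\Omega$. Equality holds exactly at $z^{(1)},\dots,z^{(r)}$ and, if $\nu_0=0$, at the origin.
\end{claim}

\begin{proof}
First let $f_*=f_R$. Put $D=(r-1)a=q_0/2$ and $d=z_1+\dots+z_r\le D$. Then
\[
\frac{Y(z)}{\alpha^2}=-d-2z_0+\frac{d^2}{2D-d-z_0}=-\frac{2d(D-d)+z_0(4D-3d-2z_0)}{2D-d-z_0}.
\]
Lemma \ref{lem-f}(i) gives $\rho>\frac12$, so $z_0\le c=ra(1-\rho)^2/(2\rho)<ra/4<D/2$. Hence $4D-3d-2z_0>0$, and the claim follows.

Now let $f_*=f_U$, so that $c=0$. Then $Y$ depends only on $(d,z_r)$, where $d=z_1+\dots+z_{r-1}$, and it is strictly convex in each of these two variables. The pair $(d,z_r)$ ranges over the union of $[0,(r-1)a]\times\{0\}$ and $[0,(r-2)a]\times[0,b]$. So the maximum can occur only at
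\[
(0,0),\qquad((r-1)a,0),\qquad((r-2)a,b),\qquad(0,b).
\]
The first value is $0$. The second is $\nu_0$, because $(q_0-(r-1)a)\beta=(r-1)a\alpha$. Let $y=q_0-1$. The third value minus the second is $y(\alpha^2-\beta^2)-\lambda_0(b-a)$, which is zero by Lemma \ref{lem-f}(iii). Finally, put $p=y+a$ and $g=(r-2)a$. By (\ref{eq-eig}), $b\beta=(p-g)\alpha$, so $p>g$. The third value minus the fourth is
\[
g(\alpha^2-\lambda_0)+p\alpha^2-\frac{(p-g)^2\alpha^2}{p+g}=g\Big(\frac{4p\alpha^2}{p+g}-\lambda_0\Big)>g(2\alpha^2-\lambda_0)\ge0 .\qedhere
\]
\end{proof}

\noindent{\bf The partition.}
For a vertex $v$ of $G$, let $z_i(v)=|N(v)\cap W_i|/n$. Uniformly in $v$, equations (\ref{eq-eig}) and (\ref{eq-val}) give
\[
x_v=\frac{\sum_iz_i(v)\xi_i}{q_0-\sum_iz_i(v)}+o(1),\qquad\frac{\val(v)}n=Y(z(v))+o(1).
\]
Also $\min_{1\le i\le r}z_i(v)=o(1)$, since otherwise $G$ contains $K_1\vee K_r[|F|]$ and hence $F$.

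For $1\le i\le r$, let $V_i$ be the set of vertices whose neighborhood differs from $\bigcup_{j\ne0,i}W_j$ in at most $\eta n$ vertices. If $\nu_0=0$, let $V_0$ be the set of vertices of degree at most $\eta n$. If $\nu_0>0$, then $c=0$, and we let $V_0=\emptyset$. Let $Z$ be the set of remaining vertices, and take $\xi=\beta$. Each $V_i$ differs from $W_i$ in $o(n)$ vertices. So $|Z|=o(n)$, and (c) holds. Since $\nu=(\nu_0+o(1))n$, Claim \ref{cl-6} and compactness give (b).

On $V_i$ we have $x_v=\xi_i+O(\eta)$. As $(\alpha+\beta)^2>\alpha(\alpha+\beta)\ge\lambda_0$, the first part of (a) holds. For $i\ge1$ the set $V_i$ is independent, because an edge in it would extend to $K_r^+[|F|]$. If $V_0\ne\emptyset$, then $\lambda_0=\alpha(\alpha+\beta)$, and every edge $uv$ of $G-Z$ that meets $V_0$ has $k(u,v)\le-\alpha\beta+O(\eta)$. This proves (a).

Clearly $m'=(1+o(1))m$. If $r\le4$, then $q(G')\le f(n,m')=f_U(n,m')$. If $r\ge5$ and $f_*=f_U$, then $V_0=\emptyset$, and Lemma \ref{lem-multi} applies. If $f_*=f_R$, then $G'-V_0$ has order $n'$ with $m'=(\pi/2-o(1))n'^2$. Since $r\ge5$, Theorem \ref{thm-clique} gives $q(G')\le f(n',m')=\sqrt{8\pi m'}$. So (d) holds as well, contrary to Lemma \ref{lem-repair}.

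\subsection{The sparse case}

Assume that $\mu=0$, and let $s=m/n$. Thus $s\to\infty$ and $s=o(n)$. Here $f_*=f_U$ and $\zeta=\theta\ge1$. By (\ref{eq-contra}), $y:=q-n\ge(\theta-o(1))s$. Normalize $\sum_vx_v=2s$. Then (\ref{eq-eig}) gives
\begin{equation}\label{eq-sparse}
yx_v+\sum_{u\not\sim v}(x_u+x_v)=2s,\qquad x_v\le\frac{2s}{y+n-d_v}=O(1).
\end{equation}

\noindent{\bf Approximate structure.}
Let $A=\{v:n-d_v\le\sqrt{sn}\}$ and $A'=\{v:d_v\ge n/2\}$. Then $|A'|\le4s$, and counting the edges that meet $A'$ gives
\begin{equation}\label{eq-A}
|A|+\tfrac12|A'\setminus A|\le(1+o(1))s .
\end{equation}
The entries of $x$ are $o(1)$ on $A'\setminus A$ and at most $4s/n$ outside $A'$. Summing (\ref{eq-eig}) over $v\notin A'$, we get $q\sum_{v\notin A'}x_v\le n\sum_{v\in A'}x_v+16s^2$. Hence
\[
X_A:=\sum_{v\in A}x_v\ge(1-o(1))s .
\]
In particular, $|A|=\Theta(s)$.

Any bounded number of vertices of $A$ have $n-o(n)$ common neighbors. So $G[A]$ contains no $K_{r-1}^+[|F|]$, which is a graph of chromatic number $r$. Let $g_v$ be the number of vertices $u\notin A$ with $u\not\sim v$. Multiply the equation in (\ref{eq-sparse}) by $x_v$ and sum over $A$. Using $x_u^2+x_v^2\ge2x_ux_v$, and then Lemma \ref{lem-known}(i) and (iii), we obtain
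\begin{align*}
2sX_A&\ge y\sum_{v\in A}x_v^2+2\sum_{u,v\in A,\ u\not\sim v}x_ux_v+\sum_{v\in A}g_vx_v^2\\
&\ge\Big(\frac y{|A|}+\frac2{r-1}\Big)X_A^2+y\sum_{v\in A}\Big(x_v-\frac{X_A}{|A|}\Big)^2+\sum_{v\in A}g_vx_v^2-o(s^2).
\end{align*}
The coefficient of $X_A^2$ is at least $\theta+\frac2{r-1}-o(1)=2-o(1)$. So all these estimates are asymptotically tight. We conclude that $X_A$ and $|A|$ are both $(1+o(1))s$, and that
\[
y=(\theta+o(1))s,\qquad\sum_{v\in A}(x_v-1)^2=o(s),\qquad\sum_{v\in A}g_vx_v^2=o(s^2).
\]
We also conclude that $A$ contains $(\frac1{r-1}+o(1))s^2$ ordered nonadjacent pairs.

By Lemma \ref{lem-known}(i) and (ii), $G[A]$ differs in $o(s^2)$ edges from a Tur\'an graph with parts $W_1,\dots,W_{r-1}$. All but $o(s)$ vertices of $A$ have $g_v=o(s)$, and $|A'\setminus A|=o(s)$ by (\ref{eq-A}). Furthermore, $\sum_{v\notin A}x_v^2=o(s)$. So $\|x\|^2=(1+o(1))s$ and $\lambda=(\theta+o(1))s/n$.

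\medskip
\noindent{\bf The partition.}
For $1\le i\le r-1$, let $V_i$ be the set of vertices of $A$ whose set of non-neighbors in $G$ differs from $W_i$ in at most $\eta s$ vertices. Put $V_r=V(G)\setminus A'$ and $V_0=\emptyset$. Let $Z$ be the rest of $A'$, and take $\xi=0$. Then $|Z|=o(s)$ and $\nu=(1+o(1))s$. Condition (c) holds, and so does (d), by Lemma \ref{lem-multi}.

For $1\le i\le r-1$, the set $V_i$ is independent, since otherwise $G[A]$ contains $K_{r-1}^+[|F|]$. A vertex $v\in V_i$ has $\sum_{u\sim v}x_u\ge s/3$ and $q-d_v\le3s$, so $x_v\ge1/9$. As $\lambda=o(1)$, the first part of (a) follows. Every edge $uv$ inside $V_r$ has $k(u,v)\le64s^2/n^2-\lambda\le-\lambda/2$. This proves (a).

Finally, let $v\in Z$ and $p=|N(v)\cap A|/s$. The vertex $v$ has $o(s)$ neighbors in some $W_i$. Otherwise $N(v)\cap A$ would contain a copy of $K_{r-1}[|F|]$. This copy has at least $n/2-o(n)$ common neighbors in $N(v)$, and we would find $F$. Hence $p\le\theta/2+o(1)$. We also have $\sum_{u\sim v}x_u\le(1+p+o(1))s$ and $q-d_v=(\theta+1-p+o(1))s+g_v$. By (\ref{eq-eig}) and (\ref{eq-val}),
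\[
\frac{\val(v)}s\le p+\frac{(1+p)^2}{\theta+1-p+g_v/s}-\frac{\theta d_v}n+o(1).
\]
If $v\notin A$, then $g_v/s\to\infty$ and $d_v\ge n/2$, so the right side is at most $o(1)$. If $v\in A$, then $d_v/n\to1$. The limiting expression is then strictly increasing in $p$ and strictly decreasing in $g_v/s$, and it equals $1$ at $p=\theta/2$, $g_v=0$. Since $v\notin V_i$, we have $p\le\theta/2-\eta/3$ or $g_v\ge\eta s/3$. Thus $\val(v)\le\nu-\Omega(s)$ in all cases. As $\lambda n=\Theta(s)$, this is (b).

This again contradicts Lemma \ref{lem-repair}, and Theorem \ref{thm-main} is proved. \qed

\section{Concluding remarks}

We have extended Theorem \ref{thm-ZLL} from the Tur\'an density to the whole range $m\ge C_Fn$. Two questions remain open.

\subsection{Sizes at which the bound is not attained}

If the relevant part sizes are not integers, then our results determine the maximum of $q$ over $F$-free graphs with $n$ vertices and at most $m$ edges only up to an additive $O_r(1)$. It would be interesting to find the exact maximizers for every pair $(n,m)$, even for $F=K_4$.

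\subsection{Very sparse graphs}

For $m<C_Fn$, the graphs $K_s\vee\overline{K_{n-s}}$ show that the answer depends on more than $\chi(F)$. They also show that $C_F\ge(r-1)t-1$ for $F=K_r^+[t]$ with $t\ge2$. Our proof uses compactness and gives no explicit value of $C_F$. Can $C_F$ be bounded by a polynomial in $|F|$ once $n$ is large?

\end{document}
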